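\documentclass[a4paper, intlimits, reqno]{amsart}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oR}{\overline{\R}}
\newcommand{\oC}{\overline{\C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\FO}{\mathcal{FO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

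\begin{document}

\title[Asymptotic Laplace transforms via a Gaussian average]{Asymptotic Laplace and Fourier transforms for vector-valued hyperfunctions via a Gaussian average of Borel transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kruse's isomorphism theorems for the Laplace transform of vector-valued Fourier hyperfunctions on a half-line and for the resulting asymptotic Laplace transform of hyperfunctions. The inverse transform is a Gaussian average of Borel transforms, and checking this takes only Cauchy's theorem and Fourier inversion. The same formula inverts Langenbruch's transform. Thus the two theories are obtained together, for all admissible locally complete spaces, and their equivalence becomes immediate.
\end{abstract}

\maketitle

\section{Introduction}
A Laplace integral over $[0,\infty[$ converges only under a growth condition, which the solutions of an evolution equation need not satisfy. Asymptotic Laplace transforms remove this condition, at the price of being defined only modulo rapidly decreasing functions. For functions with values in a Banach space such transforms were studied by Lumer and Neubrander \cite{LN}, among others.

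For the space $\cB([a,\infty[,E)$ of hyperfunctions with values in $E$ and support in $[a,\infty[$, the known constructions differ in the holomorphic function chosen to represent a hyperfunction. Komatsu \cite{Kom1,Kom2} takes functions of exponential type and treats Banach spaces $E$. Langenbruch \cite{Lan1,Lan2} takes functions that decrease faster than any exponential along horizontal strips. His transform $\mathfrak{L}_{\cB}$ is defined for Fr\'echet spaces. Kruse \cite{Kr} takes slowly increasing functions, i.e.\ Kawai's Fourier hyperfunctions \cite{Kaw}, and reaches many non-metrisable spaces, including the distributions. In the notation recalled in Section \ref{sect:notation}, his main result consists of the following statements for a sequentially complete locally convex space $E$ and $a\in\R$.
\begin{enumerate}
\item[(I)] For $K=[a,\infty]$ and $K=\{\infty\}$ the Laplace transform $\cL\colon bv_{K}(E)\to\LO_{K}(E)$ is a topological isomorphism \cite[Theorems 3.5, 7.2]{Kr}.
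\item[(II)] If $E$ is admissible, then $\cL$ induces a linear isomorphism
\[
\cL^{\cB}\colon\cB([a,\infty[,E)\to\LO_{[a,\infty]}(E)/\LO_{\{\infty\}}(E)
\]
\cite[Theorems 5.2, 7.4]{Kr}.
\item[(III)] If $E$ is a Fr\'echet space and $a=0$, then the canonical map $I_{0}$ from the range of $\mathfrak{L}_{\cB}$ to that of $\cL^{\cB}$ is a linear isomorphism with $I_{0}\circ\mathfrak{L}_{\cB}=\cL^{\cB}$ \cite[Theorem 8.4]{Kr}.
\end{enumerate}

The proof of (I) in \cite{Kr} follows Kawai. It identifies $bv_{K}(E)$ with a space of operators on holomorphic germs and applies the inverse Fourier transform on the whole line. The support of the result is then located by cutting a double integral into pieces, deforming their paths in both variables, and using a density theorem. Statement (II) needs in addition an extension lemma from \cite{Kr2}. Statement (III) is derived from flabbiness and from Langenbruch's theory; a second proof that $I_{0}$ is bijective uses weighted $L^{2}$-estimates and tensor products.

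Our proof uses none of these results. Its starting point is the Borel transform
\[
B_{\lambda}f(z)=\frac{1}{2\pi i}\int_{\lambda}^{\infty}f(\zeta)e^{z\zeta}\dd\zeta ,
\]
taken along a suitable ray. This is the classical way to invert a Laplace transform, see P\'olya \cite{Pol}, Macintyre \cite{Mac} and Komatsu \cite{Kom1}. Morimoto \cite{Mor} and M\'eril \cite{Mer} gave explicit proofs of scalar-valued theorems of type (I) for analytic functionals with unbounded carrier. The function $B_{\lambda}f$ alone does not prove (I), since it grows like $e^{\lambda z}$ and one cannot let $\lambda$ tend to $0$. We therefore average over the base point:
\[
\cS f(z):=\frac{1}{i\sqrt{\pi}}\int_{\delta-i\infty}^{\delta+i\infty}B_{\lambda}f(z)e^{\lambda^{2}}\dd\lambda .
\]
This integral does not depend on $\delta$. Hence it is $O(e^{\delta\re z})$ for all permitted $\delta$ at once, and it is a continuous linear right inverse of $\cL$. Taking $\delta>0$ gives Kruse's theorem, and taking $\delta\in\R$ gives Langenbruch's. The average is the counterpart, on the side of the transforms, of the Gaussian Cauchy kernel used in \cite{Lan1,Kr2}, see Remark \ref{rem:variants} b). As by-products, local completeness suffices in (I) and (II), and both $\mathfrak{L}_{\cB}$ and (III) extend to all admissible locally complete spaces.

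Section \ref{sect:notation} fixes the notation. We prove (I) in Section \ref{sect:half_line}, its analogue for real compact intervals in Section \ref{sect:compact}, (II) in Section \ref{sect:asymptotic} and (III) in Section \ref{sect:comparison}. These proofs are self-contained. We also recover the comparison with Komatsu's transform and, in Section \ref{sect:fourier}, the asymptotic Fourier transform on the whole line. For these two supplements we quote the theorems that define the transforms in question. The rules for shifts, derivatives and convolutions in \cite{Kr} are not revisited.

\section{Notation and Preliminaries}\label{sect:notation}
Throughout, $E$ is a locally complete locally convex Hausdorff space over $\C$ with a directed fundamental system of seminorms $(p_{\alpha})_{\alpha\in\mathfrak{A}}$. Every sequentially complete space is locally complete. In $E$, Lipschitz curves are locally Riemann integrable, Mackey--Cauchy sequences converge, and weakly holomorphic functions are holomorphic and smooth \cite[Theorems 2.14, 7.4]{KM}. So the integral of a holomorphic function along a ray exists in $E$ whenever all its seminorms decay at a common exponential rate. All our improper path integrals are of this kind. Their holomorphy in a parameter, and identities between them, can be tested with $e'\in E'$. Hence the theorems of Cauchy, Fubini and Fourier are needed for scalar functions only.

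We write $\cO(\Omega,E)$ for the holomorphic functions $\Omega\to E$, and set $\oR:=[-\infty,\infty]$ and $\oC:=\oR+i\R$. For closed $A\subset\R$ the hyperfunctions with support in $A$ form the space
\[
\cB(A,E):=\cO(\C\setminus A,E)/\cO(\C,E).
\]
To treat the spaces of Kruse and Langenbruch together we fix $\sigma\in[-\infty,\infty[$.

\begin{defn}
For compact $K\subset\oR$ let $\cO_{\sigma}(\oC\setminus K,E)$ be the space of all $F\in\cO(\C\setminus K,E)$ such that
\[
|F|_{M,\delta,\alpha}:=\sup_{z\in M\cap\C}p_{\alpha}(F(z))e^{-\delta|\re z|}<\infty
\]
for all compact $M\subset\oC\setminus K$, $\delta>\sigma$ and $\alpha\in\mathfrak{A}$. We set
\[
bv^{\sigma}_{K}(E):=\cO_{\sigma}(\oC\setminus K,E)/\cO_{\sigma}(\oC,E).
\]
\end{defn}

\begin{defn}
For $a\in\R$ let $\LO^{\sigma}_{[a,\infty]}(E)$ be the space of all holomorphic $f\colon\{\re\zeta>\sigma\}\to E$ such that
\[
\|f\|_{a,\delta,\eps,\alpha}:=\sup_{\re\zeta\geq\delta}p_{\alpha}(f(\zeta))e^{a\re\zeta-\eps|\zeta|}<\infty
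\]
for all $\delta>\sigma$, $\eps>0$ and $\alpha\in\mathfrak{A}$. We set $\LO^{\sigma}_{\{\infty\}}(E):=\bigcap_{a\in\R}\LO^{\sigma}_{[a,\infty]}(E)$.
\end{defn}

These spaces carry the topologies given by the indicated seminorms. The closures of the sets $S_{n}(K)$ used in \cite{Kr} form a fundamental sequence of compact subsets of $\oC\setminus K$. Therefore $\sigma=0$ gives the spaces $\cO^{exp}(\oC\setminus K,E)$, $bv_{K}(E)$ and $\LO_{K}(E)$ of \cite{Kr}, and $\sigma=-\infty$ gives Langenbruch's spaces $\mathcal{H}_{-\infty}(\oC\setminus K,E)$, $\mathcal{G}(K,E)$ and $\mathfrak{L}\mathcal{G}_{K}(E)$.

A compact subset of $\oC\setminus\{\infty\}$ misses some $[a,\infty]$. A compact subset of $\oC\setminus(K\setminus\R)$ is the union of a compact subset of $\C$ and one of $\oC\setminus K$. It follows that
\begin{gather}
\cO_{\sigma}(\oC\setminus\{\infty\},E)=\bigcap_{a\in\R}\cO_{\sigma}(\oC\setminus[a,\infty],E)\quad\text{topologically},\label{eq:infty}\\
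\cO_{\sigma}(\oC\setminus K,E)\cap\cO(\C,E)=\cO_{\sigma}(\oC\setminus(K\setminus\R),E).\label{eq:entire}
\end{gather}

\begin{defn}[{\cite[Definition 2.3]{Kr}}]
For compact $K\subset\oR$ let $\mathcal{E}^{exp}(\oC\setminus K,E)$ consist of the $g\in\mathcal{C}^{\infty}(\C\setminus K,E)$ with $|\partial^{\beta}g|_{M,\delta,\alpha}<\infty$ for all $\beta\in\N_{0}^{2}$, compact $M\subset\oC\setminus K$, $\delta>0$ and $\alpha\in\mathfrak{A}$. The space $E$ is \emph{admissible} if $\dbar$ maps $\mathcal{E}^{exp}(\oC\setminus K,E)$ onto itself for every such $K$.
\end{defn}

For $x\in\R$ and $c>0$ let $\gamma_{x,c}$ be the clockwise boundary of the half-strip
\[
\Pi_{x,c}:=\{z\in\C\;|\;\re z>x,\ |\im z|<c\}.
\]
The \emph{Laplace transform} of $F\in\cO_{\sigma}(\oC\setminus[a,\infty],E)$ is
\[
\cL F(\zeta):=\int_{\gamma_{x,c}}F(z)e^{-z\zeta}\dd z,\qquad\re\zeta>\sigma .
\]
By Cauchy's theorem it does not depend on $x<a$ and $c>0$, and it agrees with the transforms of \cite{Kr} and \cite{Lan1}.

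\section{Laplace transform of Fourier hyperfunctions with support in an extended half-line}\label{sect:half_line}
In this section $a\in\R$. We first determine the kernel of $\cL$ and then construct a right inverse.

\begin{lem}\label{lem:kernel}
The map $\cL\colon\cO_{\sigma}(\oC\setminus[a,\infty],E)\to\LO^{\sigma}_{[a,\infty]}(E)$ is well-defined and continuous, and its kernel is $\cO_{\sigma}(\oC,E)$.
\end{lem}
\begin{proof}
Given $\delta>\sigma$ and $\eps>0$, choose $\delta'\in\,]\sigma,\delta[$, $c:=\eps/2$ and $x:=a-c$. For $z\in\gamma_{x,c}$ and $\re\zeta\geq\delta$ we have
\[
|e^{-z\zeta}|\leq e^{-a\re\zeta+\eps|\zeta|}\,e^{-\delta(\re z-x)} .
\]
Hence $\|\cL F\|_{a,\delta,\eps,\alpha}\leq C|F|_{M,\delta',\alpha}$, where $M$ is the closure of $\gamma_{x,c}$ in $\oC$ and $C$ does not depend on $F$. By Cauchy's theorem $\cL$ vanishes on $\cO_{\sigma}(\oC,E)$.

Conversely, let $\cL F=0$. Fix a real $\lambda>\sigma$, and for $x<a$ and $c>0$ set
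\[
\Phi_{x,c}(z):=\frac{1}{2\pi i}\int_{\gamma_{x,c}}\frac{F(w)e^{-\lambda w}}{w-z}\dd w,\qquad z\notin\gamma_{x,c}.
\]
If $\re z<x$, we insert $(w-z)^{-1}=\int_{0}^{\infty}e^{-t(w-z)}\dd t$ and get
\[
\Phi_{x,c}(z)=\frac{1}{2\pi i}\int_{0}^{\infty}\cL F(\lambda+t)e^{tz}\dd t=0 .
\]
By the identity theorem $\Phi_{x,c}=0$ outside $\overline{\Pi}_{x,c}$. Now let $z\in\Pi_{a-2,2}\setminus[a,\infty[$ and choose $x<a$ and $c>0$ with $z\notin\overline{\Pi}_{x,c}\subset\Pi_{a-2,2}$. Cauchy's formula for the region between the two paths gives
\[
F(z)e^{-\lambda z}=\Phi_{x,c}(z)-\Phi_{a-2,2}(z)=-\Phi_{a-2,2}(z).
\]
The right-hand side is holomorphic on $\Pi_{a-2,2}$ and bounded on $\Pi_{a-1,1}$. So $F$ is entire and $F(z)e^{-\lambda z}$ is bounded on $\Pi_{a-1,1}$ for every $\lambda>\sigma$. Thus $F\in\cO_{\sigma}(\oC,E)$.
\end{proof}

\begin{defn}
For $f\in\LO^{\sigma}_{[a,\infty]}(E)$, $\re\lambda>\sigma$ and $z\in\C\setminus[a,\infty[$ the \emph{Borel transform with base point} $\lambda$ is
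\begin{equation}\label{eq:borel}
B_{\lambda}f(z):=\frac{1}{2\pi i}\int_{\lambda+\omega[0,\infty[}f(\zeta)e^{z\zeta}\dd\zeta
=\frac{\omega e^{\lambda z}}{2\pi i}\int_{0}^{\infty}f(\lambda+t\omega)e^{t\omega z}\dd t ,
\end{equation}
where we may take $\omega=1$ if $\re z<a$, $\omega=i$ if $\im z>0$, and $\omega=-i$ if $\im z<0$. We set $d(z):=\max(a-\re z,|\im z|)$.
\end{defn}

\begin{lem}\label{lem:borel}
Let $f\in\LO^{\sigma}_{[a,\infty]}(E)$.
\begin{enumerate}
\item[a)] $B_{\lambda}f(z)$ does not depend on the choice of $\omega$ and is holomorphic in $z$ and $\lambda$. If $\re\lambda\geq\delta>\sigma$ and $d(z)\geq2\eps>0$, then
\begin{equation}\label{eq:estimate}
p_{\alpha}(B_{\lambda}f(z))\leq\frac{\|f\|_{a,\delta,\eps,\alpha}}{\pi d(z)}\,e^{\re((z-a)\lambda)+\eps|\lambda|}.
\end{equation}
\item[b)] For $x<a$, $c>0$ and $\re\mu>\re\lambda>\sigma$ we have
\[
\int_{\gamma_{x,c}}B_{\lambda}f(z)e^{-z\mu}\dd z=f(\mu).
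\]
\end{enumerate}
\end{lem}
\begin{proof}
a) For $\zeta=\lambda+t\omega$ with $t\geq0$, $|\omega|=1$ and $\re\omega\geq0$ we have
\[
p_{\alpha}(f(\zeta)e^{z\zeta})\leq\|f\|_{a,\delta,\eps,\alpha}\,e^{\re((z-a)\lambda)+\eps|\lambda|}\,e^{t(\re((z-a)\omega)+\eps)} .
\]
For each permitted direction $\re((z-a)\omega)$ is negative, and $\eps$ is arbitrary. So the integrals \eqref{eq:borel} converge locally uniformly. If two directions are permitted, then $\re((z-a)\omega)$ is negative on the closed quarter circle between them, and the two integrals agree by Cauchy's theorem. One permitted direction has $\re((z-a)\omega)=-d(z)$, and it gives \eqref{eq:estimate}.

b) We may assume $E=\C$. By \eqref{eq:estimate} the integral is holomorphic in $\mu$ and independent of $c$. So it suffices to take $\mu=\lambda+\tau$ with $\tau>0$ and to let $c\to\infty$. The integrand is $O(e^{-\tau\re z}/d(z))$, hence the two horizontal rays contribute $O(1/c)$. On the vertical segment we use $\omega=1$. Its contribution is
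\[
\frac{1}{2\pi}\int_{-c}^{c}e^{-(x+iy)\tau}\int_{0}^{\infty}f(\lambda+t)e^{(x+iy)t}\dd t\dd y .
\]
The function $t\mapsto f(\lambda+t)e^{xt}$, extended by $0$ for $t<0$, is integrable and differentiable at $\tau$. By Fourier's inversion theorem the contribution tends to $f(\lambda+\tau)$.
\end{proof}

We can now prove (I), which is the case $\sigma=0$ of the next theorem.

\begin{thm}\label{thm:half_line}
Let $K=[a,\infty]$ or $K=\{\infty\}$. Then $\cL\colon bv^{\sigma}_{K}(E)\to\LO^{\sigma}_{K}(E)$ is a topological isomorphism. Its inverse is $f\mapsto[\cS f]$, where, for any $\delta>\sigma$,
\begin{equation}\label{eq:S}
\cS f(z):=\frac{1}{i\sqrt{\pi}}\int_{\delta-i\infty}^{\delta+i\infty}B_{\lambda}f(z)e^{\lambda^{2}}\dd\lambda .
\end{equation}
\end{thm}
\begin{proof}
Let $K=[a,\infty]$. By Lemma \ref{lem:kernel} we only have to show that $\cS$ maps $\LO^{\sigma}_{K}(E)$ continuously into $\cO_{\sigma}(\oC\setminus K,E)$ and that $\cL\cS f=f$.

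Let $M\subset\oC\setminus K$ be compact. There are $n,\eps>0$ with $|\im z|\leq n$ and $d(z)\geq2\eps$ on $M\cap\C$. For these $z$ and $\lambda=\delta+is$, estimate \eqref{eq:estimate} yields
\begin{equation}\label{eq:gauss}
p_{\alpha}(B_{\lambda}f(z)e^{\lambda^{2}})\leq C\|f\|_{a,\delta,\eps,\alpha}\,e^{\delta\re z}\,e^{(n+\eps)|s|-s^{2}},
\end{equation}
where $C$ is independent of $f$, $z$ and $s$ and locally bounded in $\delta$. So $\cS f$ is holomorphic on $\C\setminus K$, and by Cauchy's theorem it does not depend on $\delta$. We integrate \eqref{eq:gauss} over $s$, using the abscissa $\delta$ where $\re z\geq0$ and the abscissa $|\delta|$ where $\re z<0$. This gives
\[
|\cS f|_{M,\delta,\alpha}\leq C'\|f\|_{a,\delta,\eps,\alpha}\qquad\text{for every }\delta>\sigma .
\]
Given $\mu$ with $\re\mu>\sigma$, choose $\delta\in\,]\sigma,\re\mu[$. By \eqref{eq:gauss} Fubini's theorem applies, and Lemma \ref{lem:borel} b) gives
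\[
\cL\cS f(\mu)=\frac{1}{i\sqrt{\pi}}\int_{\delta-i\infty}^{\delta+i\infty}f(\mu)e^{\lambda^{2}}\dd\lambda=f(\mu).
\]

The integrals defining $\cL$ and $\cS$ do not involve $a$. So the case $K=\{\infty\}$ follows by intersecting over all $a$ and using \eqref{eq:infty}.
\end{proof}

\begin{rem}\label{rem:variants}
a) The substitutions $F\mapsto-F(-\,\cdot)$ and $f\mapsto f(-\,\cdot)$ carry this theorem, and Theorem \ref{thm:asymptotic} below, over to left half-lines and to $\{-\infty\}$. The one-sided Fourier transform is $\cF F(\zeta)=\cL F(i\zeta)$, so its versions of these theorems follow by a rotation.

b) Computing as in Lemma \ref{lem:kernel}, one finds for $z\notin\overline{\Pi}_{x,c}$
\[
\cS\cL F(z)=\frac{1}{2\pi i}\int_{\gamma_{x,c}}F(w)\frac{e^{-(z-w)^{2}/4}}{w-z}\dd w .
\]
Up to scaling this is the kernel that appears in \cite{Lan1} and in the duality theorem of \cite[Section 3]{Kr2}. We do not use this formula.
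\end{rem}

\section{Laplace transform of Fourier hyperfunctions with real compact support}\label{sect:compact}
For $K=[a,b]\subset\R$ no averaging is needed, and the argument is P\'olya's \cite{Pol}. Let $h(\zeta):=\max(-a\re\zeta,-b\re\zeta)$. The space $\LO_{K}(E)$ consists of the entire functions $f$ for which the seminorms
\[
\|f\|_{K,\eps,\alpha}:=\sup_{\zeta\in\C}p_{\alpha}(f(\zeta))e^{-h(\zeta)-\eps|\zeta|},\qquad\eps>0,\ \alpha\in\mathfrak{A},
\]
are finite. For $F\in\cO_{0}(\oC\setminus K,E)$ the transform $\cL F$ is the clockwise integral of $F(z)e^{-z\zeta}$ around $[a-c,b+c]+i[-c,c]$. For $\re\zeta>0$ this agrees with the earlier definition by Cauchy's theorem.

\begin{thm}[{cf.\ \cite[Theorems 4.3, 7.2]{Kr}}]
For $K=[a,b]\subset\R$ the map $\cL\colon bv^{0}_{K}(E)\to\LO_{K}(E)$ is a topological isomorphism with inverse $f\mapsto[B_{0}f]$.
\end{thm}
\begin{proof}
On the rectangle we have $|e^{-z\zeta}|\leq e^{h(\zeta)+2c|\zeta|}$, so $\cL$ is continuous. It is injective by Lemma \ref{lem:kernel}. If $f\in\LO_{K}(E)$, then $f\in\LO^{-\infty}_{[a,\infty]}(E)$, so $B_{0}f$ is defined. For $\re z>b$ we also permit $\omega=-1$ in \eqref{eq:borel}. The proof of Lemma \ref{lem:borel} a), with $b$ in place of $a$ for $\re\omega\leq0$, shows that $B_{0}f$ is holomorphic on $\C\setminus K$ and that
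\[
p_{\alpha}(B_{0}f(z))\leq\frac{\|f\|_{K,\eps,\alpha}}{2\pi\eps}\qquad\text{if }\max(a-\re z,\re z-b,|\im z|)\geq2\eps .
\]
Thus $B_{0}\colon\LO_{K}(E)\to\cO_{0}(\oC\setminus K,E)$ is continuous. Finally, $\cL B_{0}f=f$ by Lemma \ref{lem:borel} b) and the identity theorem.
\end{proof}

\section{Asymptotic Laplace transform}\label{sect:asymptotic}
Let $A=[a,\infty[$ or $A=\R$, let $\overline{A}$ be its closure in $\oR$, and set
\[
J:=\overline{A}\setminus A,\qquad N:=\{z\in\C\;|\;\operatorname{dist}(z,A)\leq(1+|z|)^{-1}\}.
\]
Then $N$ is a neighbourhood of $A$ whose closure in $\oC$ is $N\cup J$. Hence
\begin{equation}\label{eq:cusp}
M\cap N\text{ is a compact subset of }\C\text{ for every compact }M\subset\oC\setminus J .
\end{equation}

Fr\'echet spaces are known to be admissible (see \cite[Theorem 2.4]{Kr}). To keep the proof of (III) independent of this fact, we prove the special case that we need, by Runge's method of pushing poles. For its use in weighted $\dbar$-problems on strips see \cite{DVV}.

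\begin{lem}\label{lem:dbar}
Let $E$ be admissible, or let $E$ be a Fr\'echet space and $A=[a,\infty[$. For every $u\in\mathcal{C}^{\infty}(\C,E)$ with support in $N$ there is $g\in\mathcal{C}^{\infty}(\C,E)$ such that $\dbar g=u$ and $|g|_{M,1,\alpha}<\infty$ for all compact $M\subset\oC\setminus J$ and $\alpha\in\mathfrak{A}$.
\end{lem}
\begin{proof}
By \eqref{eq:cusp} we have $u\in\mathcal{E}^{exp}(\oC\setminus J,E)$. This settles the admissible case.

Let $E$ be a Fr\'echet space with seminorms $p_{1}\leq p_{2}\leq\dots$, and let $D_{j}$, $j\geq1$, be the open disc with centre $\sqrt{j}$ and radius $R/\sqrt{j}$. For large $R$ these discs cover $N$, and $\sqrt{j-1}\in D_{j}$. A compact set $M\subset\oC\setminus\{\infty\}$ meets only finitely many of them. With a partition of unity write $u=\sum_{j}u_{j}$, where $u_{j}$ is smooth with compact support in $D_{j}$. The convolution $v_{j}:=\frac{1}{\pi z}\ast u_{j}$ is smooth, solves $\dbar v_{j}=u_{j}$ and vanishes at infinity.

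Set $q_{0}:=0$. We choose inductively $E$-valued polynomials $q_{j}$ in $(z-\sqrt{j})^{-1}$ with
\[
p_{j}(v_{j}+q_{j-1}-q_{j})\leq2^{-j}\quad\text{on }\C\setminus D_{j}.
\]
A partial sum of the Laurent series of $v_{j}+q_{j-1}$ about $\sqrt{j}$ will do, since this function is bounded and holomorphic outside a smaller concentric disc. Put $g_{m}:=v_{1}+\dots+v_{m}-q_{m}$. Given $M$, for all large $m$ the function $g_{m}$ is bounded on $M\cap\C$, and it is smooth with $\dbar g_{m}=u$ in the interior of $M\cap\C$. The differences $g_{m}-g_{m-1}=v_{m}+q_{m-1}-q_{m}$ are eventually holomorphic there and form a uniformly convergent series on $M\cap\C$. So $g:=\lim_{m}g_{m}$ is smooth, solves $\dbar g=u$ and is bounded on every $M\cap\C$.
\end{proof}

The following extension theorem contains \cite[Theorem 5.1]{Kr} and, for $\sigma=-\infty$, the extension theorem of \cite{Lan2} for a half-line. The proof is the usual cut-off argument with a Gaussian factor inserted.

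\begin{thm}\label{thm:extension}
Under the assumptions of Lemma \ref{lem:dbar} the canonical map
\[
\cO_{\sigma}(\oC\setminus\overline{A},E)/\cO_{\sigma}(\oC\setminus J,E)\to\cB(A,E),\quad[F]\mapsto[F],
\]
is a linear isomorphism.
\end{thm}
\begin{proof}
It is well-defined and injective by \eqref{eq:entire}. Let $F\in\cO(\C\setminus A,E)$ and choose $\varphi\in\mathcal{C}^{\infty}(\C)$ with support in $N$ and $\varphi=1$ near $A$. Apply Lemma \ref{lem:dbar} to $u:=e^{z^{2}}F\,\dbar\varphi$, extended by $0$ on $A$, and set
\[
G:=\varphi F-e^{-z^{2}}g .
\]
Then $\dbar G=0$ on $\C\setminus A$. The difference $G-F=(\varphi-1)F-e^{-z^{2}}g$ extends smoothly to $\C$, so it is entire. Let $M\subset\oC\setminus\overline{A}$ be compact. On $M\cap\C$ the function $e^{-z^{2}}g$ decreases faster than any exponential, and $\varphi F$ vanishes outside $M\cap N$, which is a compact subset of $\C\setminus A$ by \eqref{eq:cusp}. Hence $G\in\cO_{\sigma}(\oC\setminus\overline{A},E)$ and $[G]=[F]$.
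\end{proof}

Statement (II) is the case $\sigma=0$ of the next theorem.

\begin{thm}\label{thm:asymptotic}
Let $E$ be admissible or a Fr\'echet space, and $a\in\R$. Then
\[
\cL^{\cB}_{\sigma}\colon\cB([a,\infty[,E)\to\LO^{\sigma}_{[a,\infty]}(E)/\LO^{\sigma}_{\{\infty\}}(E),\quad[F]\mapsto[\cL F],
\]
where the representative $F$ is taken from $\cO_{\sigma}(\oC\setminus[a,\infty],E)$, is a well-defined linear isomorphism.
\end{thm}
\begin{proof}
By Theorem \ref{thm:extension} we may identify $\cB([a,\infty[,E)$ with $bv^{\sigma}_{[a,\infty]}(E)/bv^{\sigma}_{\{\infty\}}(E)$. By Theorem \ref{thm:half_line}, $\cL$ maps $bv^{\sigma}_{[a,\infty]}(E)$ bijectively onto $\LO^{\sigma}_{[a,\infty]}(E)$, and it maps the subspace $bv^{\sigma}_{\{\infty\}}(E)$ onto $\LO^{\sigma}_{\{\infty\}}(E)$.
\end{proof}

\section{Langenbruch's and Komatsu's asymptotic Laplace transforms}\label{sect:comparison}
Let $a=0$. By their definitions, Kruse's transform $\cL^{\cB}$ is $\cL^{\cB}_{0}$ and Langenbruch's transform $\mathfrak{L}_{\cB}$ is $\cL^{\cB}_{-\infty}$. We obtain (III) in the following more general form.

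\begin{thm}\label{thm:comparison}
Let $E$ be admissible or a Fr\'echet space. Then restriction to the right halfplane induces a linear isomorphism
\[
I_{0}\colon\LO^{-\infty}_{[0,\infty]}(E)/\LO^{-\infty}_{\{\infty\}}(E)\to\LO^{0}_{[0,\infty]}(E)/\LO^{0}_{\{\infty\}}(E),
\]
and $I_{0}\circ\mathfrak{L}_{\cB}=\cL^{\cB}$.
\end{thm}
\begin{proof}
Restriction maps $\LO^{-\infty}_{K}(E)$ into $\LO^{0}_{K}(E)$, so $I_{0}$ is well-defined. A representative $F\in\cO_{-\infty}(\oC\setminus[0,\infty],E)$ of a hyperfunction also belongs to $\cO_{0}(\oC\setminus[0,\infty],E)$. Thus both transforms are computed by the same integral $\cL F$, that is, $I_{0}\circ\mathfrak{L}_{\cB}=\cL^{\cB}$. Both are bijective by Theorem \ref{thm:asymptotic}, hence so is $I_{0}$.
\end{proof}

Now let $E$ be a Banach space. Consider germs of holomorphic $E$-valued functions on open sets that contain, for each $0<\theta<\frac{\pi}{2}$, some truncated sector $\{|\zeta|\geq r,\ |\arg\zeta|\leq\theta\}$. Let $Q(E)$ be the space of germs that are $O(e^{\eps|\zeta|})$ on these sectors for every $\eps>0$, modulo those that are $O(e^{-k|\zeta|})$ for every $k$. Komatsu \cite{Kom1,Kom2} proved that every element of $\cB([0,\infty[,E)$ has a representative $G$ of exponential type on each closed sector in $\C\setminus[0,\infty[$, and that
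\[
\mathfrak{L}_{\mathrm{Kom}}([G]):=\Bigl[\zeta\mapsto\int_{\Gamma}G(z)e^{-z\zeta}\dd z\Bigr]
\]
defines a linear isomorphism onto $Q(E)$. Here $\Gamma$ comes in along a ray with direction in $]-\frac{\pi}{2},0[$ to a point $x<0$, and leaves along a ray with direction in $]0,\frac{\pi}{2}[$.

\begin{cor}[{cf.\ \cite[Corollary 8.9]{Kr}}]
For a Banach space $E$ the canonical map $I_{2}\colon\LO^{0}_{[0,\infty]}(E)/\LO^{0}_{\{\infty\}}(E)\to Q(E)$ is a linear isomorphism with $I_{2}\circ\cL^{\cB}=\mathfrak{L}_{\mathrm{Kom}}$.
\end{cor}
\begin{proof}
Let $F\in\cO_{0}(\oC\setminus[0,\infty],E)$, $f:=\cL F$ and $G:=B_{1}f$. By \eqref{eq:estimate} we have $G(z)=O(e^{\re z})$ on every set at positive distance from $[0,\infty[$, so $G$ satisfies Komatsu's growth condition. By Lemma \ref{lem:borel} b), $\cL(G-F)=0$ for $\re\zeta>1$. Hence $G-F$ is entire, by Lemma \ref{lem:kernel} with $\sigma=1$. For real $\zeta>1$ we can deform $\Gamma$ into $\gamma_{x,1}$, so Komatsu's integral equals $f(\zeta)$. This proves the identity, and the bijectivity of $I_{2}$ follows from it.
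\end{proof}

\section{Asymptotic Fourier transform}\label{sect:fourier}
In this section $E$ is sequentially complete and $\sigma=0$. We recall the definition of the Fourier transform on $bv_{\oR}(E)$. Let $\mathcal{P}_{\ast}$ consist of the functions $\varphi$ that are holomorphic and $O(e^{-\eta|\re z|})$ on a strip $|\im z|<\eta$ for some $\eta>0$. Set $\widehat{\varphi}(z):=\int_{\R}\varphi(\zeta)e^{-iz\zeta}\dd\zeta$ and, for small $c>0$,
\[
\langle F,\varphi\rangle:=\int_{\R+ic}F\varphi\dd z-\int_{\R-ic}F\varphi\dd z .
\]
An element of $bv_{\oR}(E)$ is determined by its pairings with $\mathcal{P}_{\ast}$, and the formula $\langle\cF_{\oR}[F],\varphi\rangle=\langle F,\widehat{\varphi}\rangle$ defines a linear automorphism $\cF_{\oR}$ of $bv_{\oR}(E)$; see \cite{Kaw} for $E=\C$ and \cite[Section 3]{Kr2} in general. Let $\FO_{\{\pm\infty\}}(E)\subset\cO_{0}(\oC\setminus\oR,E)$ be the space of functions $f$ on $\C\setminus\R$ such that both $f(i\,\cdot)$ and $f(-i\,\cdot)$, restricted to the right halfplane, belong to $\LO_{\{\infty\}}(E)$.

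\begin{thm}[{cf.\ \cite[Theorem 5.6]{Kr}}]
If $E$ is admissible and sequentially complete, then $\cF_{\oR}$ induces a linear isomorphism
\[
\cB(\R,E)\to\cO_{0}(\oC\setminus\oR,E)/\bigl(\cO_{0}(\oC,E)\oplus\FO_{\{\pm\infty\}}(E)\bigr).
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:extension} we may identify $\cB(\R,E)$ with $bv_{\oR}(E)/bv_{\{\pm\infty\}}(E)$. So we have to find the image of $bv_{\{\pm\infty\}}(E)$ under $\cF_{\oR}$. Let $\gamma^{+}:=\gamma_{0,c}$ and let $\gamma^{-}$ be its image under $z\mapsto-z$. For $F\in\cO_{0}(\oC\setminus\{-\infty,\infty\},E)$ set
\[
TF(\zeta):=\mp\int_{\gamma^{\pm}}F(z)e^{-iz\zeta}\dd z\qquad\text{for }\pm\im\zeta<0 .
\]
The vertical segments of the two paths cancel, so $\langle F,\widehat{\varphi}\rangle=\int_{\gamma^{+}}F\widehat{\varphi}\dd z+\int_{\gamma^{-}}F\widehat{\varphi}\dd z$. On $\gamma^{\pm}$ we write $\widehat{\varphi}(z)=\int_{\R\mp ic}\varphi(\zeta)e^{-iz\zeta}\dd\zeta$. For $c<\eta$ Fubini's theorem then gives $\langle F,\widehat{\varphi}\rangle=\langle TF,\varphi\rangle$, i.e.\ $\cF_{\oR}[F]=[TF]$.

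The vertical segment of either path can be moved to any abscissa. So the estimate in Lemma \ref{lem:kernel} shows that $TF\in\FO_{\{\pm\infty\}}(E)$. By Cauchy's theorem the integral over $\gamma^{-}$ vanishes for $F\in\cO_{0}(\oC\setminus\{\infty\},E)$, and that over $\gamma^{+}$ vanishes for $F\in\cO_{0}(\oC\setminus\{-\infty\},E)$. Hence $T$ is onto $\FO_{\{\pm\infty\}}(E)$ by Theorem \ref{thm:half_line} and Remark \ref{rem:variants} a). Finally, if $TF\in\cO_{0}(\oC,E)$, then $F\in\cO_{0}(\oC,E)$ because $\cF_{\oR}$ is injective, and so $TF=0$. Thus the sum in the statement is direct.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DVV} A.~Debrouwere, Q.~Van Boxstael and J.~Vindas. On the surjectivity of the Cauchy--Riemann and Laplace operators on weighted spaces of smooth functions. arXiv:2501.03751, 2025.

\bibitem{Kaw} T.~Kawai. On the theory of Fourier hyperfunctions and its applications to partial differential equations with constant coefficients. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 17:467--517, 1970.

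\bibitem{Kom1} H.~Komatsu. Laplace transforms of hyperfunctions: a new foundation of the Heaviside calculus. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 34:805--820, 1987.

\bibitem{Kom2} H.~Komatsu. Operational calculus and semi-groups of operators. In \emph{Functional analysis and related topics, 1991 (Kyoto)}, Lecture Notes in Math. 1540, pages 213--234. Springer, 1993.

\bibitem{KM} A.~Kriegl and P.~W.~Michor. \emph{The convenient setting of global analysis}. Math. Surveys Monogr. 53. AMS, 1997.

\bibitem{Kr} K.~Kruse. Asymptotic Fourier and Laplace transforms for vector-valued hyperfunctions. \emph{Funct. Approx. Comment. Math.}, 66(1):59--117, 2022. Numbering as in arXiv:2104.02682.

\bibitem{Kr2} K.~Kruse. Vector-valued Fourier hyperfunctions and boundary values. arXiv:1912.03659.

\bibitem{Lan1} M.~Langenbruch. Asymptotic Fourier and Laplace transformations for hyperfunctions. \emph{Studia Math.}, 205(1):41--69, 2011.

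\bibitem{Lan2} M.~Langenbruch. Extension of Sato's hyperfunctions. \emph{Funct. Approx. Comment. Math.}, 44(1):33--44, 2011.

\bibitem{LN} G.~Lumer and F.~Neubrander. The asymptotic Laplace transform: new results and relation to Komatsu's Laplace transform of hyperfunctions. In \emph{Partial differential equations on multistructures}, Lecture Notes in Pure and Appl. Math. 219, pages 147--162. Dekker, 2001.

\bibitem{Mac} A.~J.~Macintyre. Laplace's transformation and integral functions. \emph{Proc. London Math. Soc. (2)}, 45:1--20, 1939.

\bibitem{Mer} A.~M\'eril. Fonctionnelles analytiques \`a porteur non born\'e sur $\C$. \emph{Tokyo J. Math.}, 6(2), 1983.

\bibitem{Mor} M.~Morimoto. Analytic functionals with non-compact carrier. \emph{Tokyo J. Math.}, 1(1):77--103, 1978.

\bibitem{Pol} G.~P\'olya. Untersuchungen \"uber L\"ucken und Singularit\"aten von Potenzreihen. \emph{Math. Z.}, 29:549--640, 1929.

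\end{thebibliography}

\end{document}
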